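\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\dMT}{d_{\rm MT}}
\newcommand{\SBV}{{\rm SBV}}
\newcommand{\whI}{\widehat I}
\newcommand{\whf}{\widehat f}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Kneading zeros and transfer operator eigenvalues,\\ one at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piecewise monotone interval map with a constant weight on each branch has
a Milnor--Thurston determinant and a Ruelle transfer operator. Rugh proved
that the zeros of the former are the reciprocals of the peripheral
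eigenvalues of the latter, with the same multiplicities. His proof passes
to the dual operator and appeals to quasi-compactness and to the
Weinstein--Aronszajn formula.

We give a short proof which needs none of these. On functions vanishing at
the cutting points, the transfer operator merely transports jumps. A
peripheral eigenfunction is therefore non-zero at some cutting point. We
use that point to remove the eigenfunction, and this removes exactly one
linear factor from the determinant.
\end{abstract}

\section{Introduction}

Milnor and Thurston \cite{MT} encoded the orbits of the turning points of an
interval map in a finite matrix of power series. When the topological
entropy is positive, it can be read off from the first zero of the
associated determinant $\dMT(t)$. It can also be read off from the largest
eigenvalue of the transfer operator $L$, which sums a function over
preimages. One is led to compare the other zeros with the other eigenvalues.

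One such comparison goes through periodic orbits, combining the
zeta-function identity of \cite{MT} with the work of Baladi and Keller
\cite{BK}. Mori \cite{Mo} described the spectrum for piecewise linear
expanding maps by a finite matrix built from the orbits of the division
points. Baladi and Ruelle \cite{BR} and Gou\"ezel \cite{G} treated
non-constant weights, under continuity assumptions, with operators in place
of the finite matrix.

For constant complex weights on the branches, the most direct proof we know
is that of Rugh \cite[Theorem 3.1]{R}. His theorem says that outside the
disk of radius $\rho_\infty$, the maximal growth rate of the weights along
orbits, the spectrum of $L$ consists of the reciprocals of the zeros of
$\dMT$, multiplicities included. He identifies the dual of a space of step
functions, computes the dual operator, and extends it to a larger space, on
which it is a finite rank perturbation $S-PS$ of a weighted composition
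operator $S$. Three general results then finish the proof: the stability of
the essential spectral radius, the Weinstein--Aronszajn formula, and the
invariance of spectrum and multiplicities under duality.

Our aim is to prove the same theorem without duality and without these three
results. Let $T$ be the operator which moves each jump of a step function
forward by the map, multiplying it by the weight and the orientation sign.
Its spectral radius is $\rho_\infty$. A monotone branch sends the ends of an
interval to the ends of its image, so $L=T$ on the space $N$ of functions
vanishing at the cutting points. Thus $(1-tT)^{-1}(1-tL)$ is the identity on
$N$, and modulo $N$ it turns out to be the kneading matrix. If
$L\psi=\lambda\psi$ with $\psi\ne0$ and $|\lambda|>\rho_\infty$, then
$\psi\notin N$, so there is a projection $Q$ onto $\C\psi$ which kills $N$.
In the factorization
\[
 1-tL=\bigl(1-t(L-\lambda Q)\bigr)(1-t\lambda Q),
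\]
the operator $L-\lambda Q$ is again equal to $T$ on $N$. It has lost one
copy of the eigenvalue $\lambda$, and its determinant has lost one factor
$1-t\lambda$. Induction gives both the finiteness and the value of the
multiplicity. From spectral theory we use only the Neumann series and the
definition of algebraic multiplicity.

Several ingredients are borrowed. Point germs and the functions $\sigma_u$
are taken from \cite{RT,R}, and the comparison of $L$ with an operator of
radius $\rho_\infty$ is Rugh's: $S$ is the adjoint of $T$, and
Lemma~\ref{lem transport} is the predual form of his decomposition.
Regarding intervals as differences of their ends, and the kneading
determinant as that of a pair of linear maps, goes back to Alves and Sousa
Ramos \cite{AS}; see also \cite{AHS,Mo}. The passage from $L$ to
$L-\lambda Q$ is the deflation of Wielandt and Brauer \cite{Br}. A standard
proof of the Weinstein--Aronszajn formula uses a similar factorization to
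remove a whole spectral subspace, already known to be finite dimensional
(see e.g.\ \cite[Theorem 4.10]{H}). What we add is the use of the values at
the cutting points. They give the kneading matrix directly, and they let us
remove a single eigenfunction while all determinants stay on one fixed
finite dimensional space.

\section{Step functions and their jumps}

Let $-\infty\le a<b\le+\infty$. A function on an interval is a \emph{simple
step function} if it is a finite linear combination of characteristic
functions $\chi_J$ of intervals, single points being allowed. The space
$X=\SBV(a,b)$ of \cite{R} is the completion of the simple step functions on
$(a,b)$ in the norm
\[
 \|\phi\|_{\rm BV}=\var_{(a,b)}\phi+|\phi(a^+)+\phi(b^-)|,
\]
where $\var$ is the total variation and $\phi(x^\pm)$ are one-sided limits.

It is convenient to add one dimension. Let $Y$ be the completion of the
simple step functions on the \emph{closed} interval $[a,b]$ satisfying
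$\phi(a)+\phi(b)=0$, in the norm $\|\phi\|=\var_{[a,b]}\phi$. As
$2\phi(x)=(\phi(x)-\phi(a))+(\phi(x)-\phi(b))$, we have
$\sup|\phi|\le\frac12\|\phi\|$. So $Y$ is a space of functions of bounded
variation, on which point evaluations are continuous. If a function on
$(a,b)$ is extended by zero, then
\[
 \|\phi\|_{\rm BV}\le\|\phi\|
 =\var_{(a,b)}\phi+|\phi(a^+)|+|\phi(b^-)|\le2\|\phi\|_{\rm BV}.
\]
Hence
\begin{equation}\label{split}
 Y=X\oplus\C\delta_0,\qquad \delta_0=\chi_{\{a\}}-\chi_{\{b\}}.
\end{equation}

The set $\whI$ of \emph{point germs} consists of the symbols $x^+$
($a\le x<b$) and $x^-$ ($a<x\le b$), placed in the order of $[a,b]$
immediately to the right and to the left of $x$. The \emph{jump} of $\phi$
at $x^+$ is $\phi(x^+)-\phi(x)$, and its jump at $x^-$ is
$\phi(x)-\phi(x^-)$. For $u\in\whI$ and $x\in[a,b]$ put
\[
 \sigma_u(x)=\begin{cases}+\frac12,&x>u,\\ -\frac12,&x<u.\end{cases}
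\]
This function has a single jump, of size one, at $u$. A simple step function
$\phi\in Y$ with jumps $w_u$ equals $\sum w_u\sigma_u$, since the difference
is a constant with opposite values at $a$ and $b$. Its variation is
$\sum|w_u|$. Thus $Y$ is the space $\ell^1(\whI)$, with the $\sigma_u$ as
unit vectors.

\section{The transfer operator}

Let $a=c_0<c_1<\dots<c_{d+1}=b$. On each interval $I_k=(c_k,c_{k+1})$,
$0\le k\le d$, we are given a continuous strictly monotone map
$f_k:I_k\to(a,b)$, of orientation $s_k=\pm1$, and a weight $g_k\in\C$. The
transfer operator is
\[
 L\phi(y)=\sum_{k\,:\,y\in f_kI_k}g_k\,\phi(f_k^{-1}y).
\]
The formula makes sense for functions on $[a,b]$. It ignores the values of
$\phi$ at $c_0,\dots,c_{d+1}$, and $L\phi$ vanishes at $a$ and $b$.

Each germ $u=x^\epsilon$ satisfies $c_k<u<c_{k+1}$ for exactly one $k$. We
set $s(u)=s_k$, $g(u)=g_k$ and $\whf u=y^{s_k\epsilon}$, where $y$ is the
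one-sided limit $f_k(x^\epsilon)$. For a function $h$ on $\whI$ write
$h^{(n)}(u)=h(u)h(\whf u)\cdots h(\whf^{\,n-1}u)$, and let
\[
 \rho_\infty=\lim_n\|g^{(n)}\|_\infty^{1/n}.
\]
A number $\lambda$ is called \emph{peripheral} if $|\lambda|>\rho_\infty$.
Throughout, $t$ lies in the disk $|t|<1/\rho_\infty$, which is all of $\C$
if $\rho_\infty=0$.

The kneading coordinates record on which side of $c_k$ the orbit of a germ
lies:
\[
 \Theta_k(u,t)=\sum_{n\ge0}t^n\,(sg)^{(n)}(u)\times
 \begin{cases}+\frac12,&\whf^{\,n}u>c_k,\\ -\frac12,&\whf^{\,n}u<c_k.\end{cases}
\]
As in \cite{R}, the \emph{Milnor--Thurston determinant} is
$\dMT(t)=\det M(t)$, where the kneading matrix $M=(M_{jk})_{0\le j,k\le d}$
is given by
\begin{align*}
 M_{0k}(t)&=\Theta_k(a^+,t)+\Theta_k(b^-,t),\\
 M_{jk}(t)&=\Theta_k(c_j^+,t)-\Theta_k(c_j^-,t),\qquad 1\le j\le d.
\end{align*}

\subsection{Transport of jumps}

Define a bounded operator on $Y=\ell^1(\whI)$ by
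\[
 T\sigma_u=s(u)g(u)\,\sigma_{\whf u}.
\]
Then $T^n\sigma_u=(sg)^{(n)}(u)\,\sigma_{\whf^{\,n}u}$, so
$\|T^n\|=\|g^{(n)}\|_\infty$. The series $R(t)=(1-tT)^{-1}=\sum t^nT^n$
therefore converges in our disk, and term by term
$\Theta_k(u,t)=-(R(t)\sigma_u)(c_k)$.

For $1\le j\le d$ let $\delta_j=\chi_{\{c_j\}}$. Since
$\delta_j=\sigma_{c_j^-}-\sigma_{c_j^+}$ and
$\delta_0=-\sigma_{a^+}-\sigma_{b^-}$, the definition of the kneading matrix
reads
\begin{equation}\label{kneading}
 M_{jk}(t)=\bigl(R(t)\delta_j\bigr)(c_k),\qquad 0\le j,k\le d.
\end{equation}
We have $Y=N\oplus V$, where
\[
 N=\{\phi\in Y:\phi(c_0)=\dots=\phi(c_d)=0\},\qquad
 V={\rm span}(\delta_0,\dots,\delta_d),
\]
and the component of $\phi$ in $V$ is $\sum_{j=0}^d\phi(c_j)\delta_j$.

\begin{lemma}\label{lem transport}
$L$ is a bounded operator on $Y$, equal to $T$ on $N$ and to zero on $V$.
\end{lemma}

\begin{proof}
We must show that $L\phi=T\bigl(\phi-\sum_j\phi(c_j)\delta_j\bigr)$ for
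$\phi\in Y$. Both sides vanish for $\phi=\delta_j$. An interval
$J\subset I_k$ is the set of points between two germs
$c_k<u<v<c_{k+1}$, so $\chi_J=\sigma_u-\sigma_v$. Its image $f_kJ$ is the
set of points between $\whf u$ and $\whf v$, whose order is reversed when
$s_k=-1$. Hence
\[
 L\chi_J=g_k\,\chi_{f_kJ}=g_ks_k\,(\sigma_{\whf u}-\sigma_{\whf v})=T\chi_J.
\]
By linearity the identity holds for all simple step functions in $Y$. It
extends to $Y$ because the value of either side at a given point is
continuous in $\phi$.
\end{proof}

\subsection{Removing one eigenvalue at a time}

Recall the definition of algebraic multiplicity \cite[III.6.4--6.5]{Kato}.
If $\lambda$ is not an accumulation point of the spectrum of a bounded
operator $A$, then the integral
\[
 \Pi_A=\frac1{2\pi i}\oint(z-A)^{-1}\,dz
\]
over a small circle around $\lambda$ is a projection, and the multiplicity
of $\lambda$ is its rank. It is zero when $\lambda-A$ is invertible.

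Let now $A$ be \emph{any} bounded operator on $Y$ which equals $T$ on $N$.
Then $R(t)(1-tA)$ is the identity on $N$, so with respect to $Y=N\oplus V$,
\begin{equation}\label{block}
 R(t)(1-tA)=\begin{pmatrix}1&C_A(t)\\0&K_A(t)\end{pmatrix}.
\end{equation}
Put $D_A(t)=\det K_A(t)$. This is the determinant of the operator induced by
$R(t)(1-tA)$ on the $(d+1)$-dimensional space $Y/N$. It is analytic in our
disk, and $D_A(0)=1$, so its zeros are isolated and of finite order.

\begin{lemma}\label{lem deflation}
The peripheral spectrum of $A$ consists of isolated eigenvalues. For every
peripheral $\lambda$, the algebraic multiplicity of $\lambda$ equals the
order of vanishing of $D_A$ at $1/\lambda$.
\end{lemma}

\begin{proof}
If $D_A(t)\ne0$, then (\ref{block}) is invertible, and so is $1-tA$. If
$D_A(t)=0$, take $v\ne0$ in the kernel of $K_A(t)$. The non-zero vector
$v-C_A(t)v$ is killed by (\ref{block}), hence by $1-tA$. This proves the
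first assertion.

For the second, fix $\lambda$ and use induction on the order $m$ of $D_A$ at
$1/\lambda$, for all $A$ at once. If $m=0$, then $\lambda-A$ is invertible.
If $m\ge1$, there is $\psi\ne0$ with $A\psi=\lambda\psi$. As $\lambda-T$ is
invertible and $A=T$ on $N$, we have $\psi\notin N$. After scaling,
$\psi(c_j)=1$ for some $0\le j\le d$. Put
\[
 Q\phi=\phi(c_j)\,\psi,\qquad B=A-\lambda Q.
\]
Then $B=T$ on $N$, and $B\psi=0$.

\emph{The order drops by one.} Since $BQ=0$, we have
$1-tA=(1-tB)(1-t\lambda Q)$. Multiply on the left by $R(t)$ and take
determinants on $Y/N$, where $Q$ induces a projection of rank one. This
gives
\[
 D_A(t)=D_B(t)\,(1-t\lambda).
\]

\emph{The multiplicity drops by one.} From $A\psi=\lambda\psi$, $B\psi=0$
and $\lambda\neq0$ we get $\Pi_A\psi=\psi$ and $\Pi_B\psi=0$. The operators
$A$ and $B$ induce the same operator on $Y/\C\psi$. Hence so do their
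resolvents, and so do $\Pi_A$ and $\Pi_B$. The spaces $\im\Pi_A$ and
$\im\Pi_B$ thus have the same image in $Y/\C\psi$. The first contains $\psi$
and the second does not, so
\[
 \rank\Pi_A=\rank\Pi_B+1.
\]
By induction $\rank\Pi_B=m-1$, and therefore $\rank\Pi_A=m$.
\end{proof}

By Lemma~\ref{lem transport} we may take $A=L$. As $L\delta_j=0$, we have
$R(t)(1-tL)\delta_j=R(t)\delta_j$. So (\ref{kneading}) says that
$K_L(t)\delta_j=\sum_kM_{jk}(t)\delta_k$, and
\[
 D_L(t)=\dMT(t).
\]
Finally, in the splitting (\ref{split}) the operator $L$ is $L|_X\oplus0$.
Its non-zero spectrum and the multiplicities are thus the same on $X$ as on
$Y$. This completes the proof of Rugh's theorem:

\begin{theorem}\label{main}
Let $L$ act on $X=\SBV(a,b)$. Every spectral value $\lambda$ with
$|\lambda|>\rho_\infty$ is an isolated eigenvalue of finite algebraic
multiplicity. A number $\lambda$ with $|\lambda|>\rho_\infty$ is an
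eigenvalue if and only if $\dMT(1/\lambda)=0$, and its algebraic
multiplicity is then the order of this zero.
\end{theorem}

\begin{remarks}\label{remarks}
(i) The block form (\ref{block}) also gives the eigenfunctions. For
$t=1/\lambda$, the map $\psi\mapsto(\psi(c_0),\dots,\psi(c_d))$ is an
isomorphism from $\ker(\lambda-L)$ onto the space of row vectors $w$ with
$wM(t)=0$. Its inverse is
\[
 \psi=v-R(t)v=-\sum_{n\ge1}t^nT^nv,\qquad v=\sum_jw_j\delta_j.
\]
In particular, the geometric multiplicity of $\lambda$ is the corank of
$M(t)$.

(ii) The theorem is known to hold on the space of all functions of bounded
variation as well (see \cite[Theorem 3.4]{Ti} and the references given
there). The same proof covers this case. For any $\phi$ of bounded variation
on $[a,b]$ with $\phi(a)+\phi(b)=0$, set
$T\phi=L\phi+\sum_j\phi(c_j)T\delta_j$. Only the bound
$\var T^n\phi\le\|g^{(n)}\|_\infty\var\phi$ needs checking. Finitely many
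values of $T^n\phi$ involve only the values of $\phi$ on a finite set $F$,
which we take to contain $a$ and $b$. So we may replace $\phi$ by
$x\mapsto\phi(\max(F\cap[a,x]))$. This is a simple step function of no
greater variation, and for it the bound is known.
\end{remarks}

\begin{example}
Take $(a,b)=(0,4)$, $c_j=j$ and unit weights, so that $\rho_\infty=1$. Let
the four branches be increasing, with images $(0,2)$, $(0,2)$, $(0,4)$ and
$(2,4)$. The operator $T$ fixes $\delta_0$, $\chi_{(0,2)}$ and
$\chi_{(0,4)}$, while
\[
 T\delta_1=T\delta_2=-\chi_{(0,2)},\qquad
 T\delta_3=-\chi_{(2,4)},\qquad T\chi_{(2,4)}=\chi_{(0,4)}.
\]
With $q=t/(1-t)$, formula (\ref{kneading}) gives
\[
 M(t)=\begin{pmatrix}
 1+q&0&0&0\\
 0&1-q&0&0\\
 0&-q&1&0\\
 0&-tq&-tq&1-q
 \end{pmatrix},
 \qquad \dMT(t)=\frac{(1-2t)^2}{(1-t)^3}.
\]
The zero at $t=\frac12$ is double, and $M(\frac12)$ has corank one. By
Theorem~\ref{main} and Remark~\ref{remarks}(i), the eigenvalue $2$ carries a
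single Jordan block of size two. Indeed, $\psi=\chi_{(0,2)}$ and
$\eta=\chi_{(2,4)}+\frac12\delta_2$ satisfy $L\psi=2\psi$ and
$L\eta=2\eta+\psi$.
\end{example}

\end{document}
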